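\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\eps{\epsilon}
\def\P{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\1}{\mathbf 1}
\newcommand{\fr}{\mathrm f}
\newcommand{\wi}{\mathrm w}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\tr}{\operatorname{tr}}

\title{Sharp total variation bounds for the random field FK-Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
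\maketitle

\begin{abstract}
We determine the size of the total variation distance $D$ between the FK-Ising measure and its perturbation by an i.i.d.\ Gaussian field of strength $\eps$. On every graph of bounded degree and at every temperature, $D$ passes from $0$ to $1$ when $\eps$ has order $\chi^{-1/4}$, where $\chi$ is the second moment of the total magnetization without field. We give matching upper and lower bounds on $D$ below this threshold and on $\log(1-D)$ above it. For a planar box of size $N$, Hao, Huang and Xia found the threshold $N^{-\alpha}$, with $\alpha=1,\frac{15}{16},\frac12$ for $T<T_c$, $T=T_c$, $T>T_c$. There, with $x=\eps N^\alpha$, we show that $D$ has order $x^2$ for small $x$ and that $-\log(1-D)$ has order $x^{2/\alpha}$ for large $x$. We also describe the crossover between the three exponents as $T\to T_c$. Finally, for the free boundary condition we identify the limit of $D$ when $x$ converges. It is deterministic for $T\ge T_c$ and random for $T<T_c$.
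\end{abstract}

\section{Introduction}

The random field Ising model is a basic test of how a phase transition responds to quenched disorder. Imry and Ma \cite{IM75} argued that a weak random field destroys {\bf long-range order} in two dimensions and preserves it in higher ones. The planar statement was proved in \cite{AW90} and strengthened to exponential decay in \cite{DX21,AHP20}. Order in dimensions $d\ge3$ was obtained at low temperature in \cite{BK88} and for all $T<T_c$ in \cite{DLX24}.

A finer picture appears when the field strength $\eps$ decreases with the size $N$ of the system. At the planar critical point, the macroscopic spin observables react to the field at the scale $\eps=N^{-7/8}$ \cite{CSZ17,BS22,DHX23}. The spin interfaces at this scale, and their singularity with respect to the pure model, are the subject of the recent works \cite{HPX26,HX26}. Hao, Huang and Xia \cite{HHX25} asked instead when the whole discrete measure changes, as measured by the {\bf total variation distance}. For the FK-Ising model in a planar box they found three different thresholds, for $T<T_c$, $T=T_c$ and $T>T_c$.

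Their theorem locates the transition, but it does not give the order of the distance on either side or its value in between. Its proof uses planar circuits and a separate analysis of each temperature regime. In this paper we show that two statistics of the pure model govern the distance on all graphs of bounded degree, at all temperatures and for all field strengths.

\subsection{The planar box: a first look}

Let $\phi=\phi^{\gamma,0}_{p,G}$ and $\phi^h=\phi^{\gamma,\eps h}_{p,G}$ be the FK-Ising measures on a finite graph $G=(V,E)$, without field and with field $\eps h$ (see Section~\ref{sec:model}). Here $p=1-e^{-2/T}$, $\gamma$ is a boundary condition, and $(h_v)_{v\in V}$ are independent standard Gaussian variables with law $\P$. Our object is the random variable
$$D=\Vert\phi-\phi^h\Vert_{\mathrm{TV}}.$$
For $G=\Lambda_N=[-N,N]^2\cap\Z^2$, put
$$x=\eps N^{\alpha(T)},\qquad \alpha(T)=\begin{cases}1&T<T_c,\\ 15/16&T=T_c,\\ 1/2&T>T_c.\end{cases}$$
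The main theorem of \cite{HHX25} says that $D\le C\sqrt x$ outside an event of probability $C\exp(-cx^{-1/4})$, and that $1-D\le C/\sqrt x$ outside an event of probability $Ce^{-cx}$. The true orders are the following.

\begin{thm}\label{thm:planar}
Fix $T>0$ and write $\alpha=\alpha(T)$. There are $c,C>0$ such that the following hold for all $N\ge1$, $\eps\in(0,1]$ and all boundary conditions on $\Lambda_N$.
\begin{enumerate}[(i)]
\item If $x\le1$, then $cx^2\le\E D\le Cx^2$, and $\P(D>ux^2)\le Ce^{-cu}$ for all $u\ge0$.
\item If $x\ge1$, then
$$\P\Big(\exp(-Cx^{2/\alpha})\le1-D\le\exp(-cx^{2/\alpha})\Big)\ge1-2\exp(-cx^{2/\alpha}).$$
\end{enumerate}
\end{thm}

An upper bound on $1-D$ with the exponent $2/\alpha$ is implicit in the coarse graining of \cite[Section~6]{HHX25}, although it is not stated there. The lower bound in (ii) shows that this exponent is optimal.

\subsection{Main results}

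A boundary condition on a general graph is a partition $\gamma$ of $V$. A vertex is \emph{unwired} if it forms a class by itself. We call $(G,\gamma,T)$ {\bf $\Delta$-admissible} if all degrees of $G$ lie in $[1,\Delta]$, every vertex is within distance $\Delta$ of an unwired vertex, and $\Delta^{-1}\le T\le\Delta$. This covers all graphs of bounded degree without isolated vertices under the free boundary condition. It also covers boxes in $\Z^d$ with an arbitrary wiring of the boundary.

Let $\psi(t)=\min\{t,t^2\}$. With sums running over the open clusters, define
\begin{equation}\label{eq:chiJ}
\chi=\phi\Big[\sum_\cC|\cC|^2\Big],\qquad J(s)=-\log\phi\Big[\exp\Big(-\sum_\cC\psi(s|\cC|)\Big)\Big].
\end{equation}
Neither quantity involves the disorder. By the Edwards--Sokal coupling, $\chi$ is the second moment of the total magnetization.

\begin{thm}\label{thm:main}
For every $\Delta$ there are $c,C>0$ with the following property. Let $(G,\gamma,T)$ be $\Delta$-admissible, let $\eps>0$, and put $\kappa=\eps^2\sqrt\chi$, $s=\min\{\eps^2,1\}$ and $J=J(s)$. Then for all $u\ge0$,
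\begin{equation}\label{eq:weak}
c\min\{\kappa,1\}\le\E D\le C\min\{\kappa,1\},\qquad \P(D>u\kappa)\le Ce^{-cu},
\end{equation}
\begin{equation}\label{eq:strong}
\P\Big(\tfrac12e^{-CJ-2u}\le1-D\le e^{-cJ+u}\Big)\ge1-2e^{-u}.
\end{equation}
Moreover,
\begin{equation}\label{eq:Jchi}
c\log(1+s^2\chi)\le J\le s^2\chi.
\end{equation}
\end{thm}

\begin{cor}\label{cor:threshold}
Consider any sequence of $\Delta$-admissible triples with $|V|\to\infty$ and any sequence of field strengths. Then
\begin{enumerate}[(i)]
\item $D\to0$ in probability if and only if $\eps\chi^{1/4}\to0$;
\item $D\to1$ in probability if and only if $\eps\chi^{1/4}\to\infty$.
\end{enumerate}
\end{cor}

The next theorem evaluates $\chi$ and $J$ in boxes. In the plane it is uniform in the temperature, so it interpolates between the three values of $\alpha$. We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants.

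\begin{thm}\label{thm:boxes}
Let $G=\Lambda_N=[-N,N]^d\cap\Z^d$, $\eps\in(0,1]$ and $J=J(\eps^2)$.
\begin{enumerate}[(i)]
\item Let $d=2$ and $\xi=\min\{N,1+|T-T_c|^{-1}\}$. Uniformly in $N$, $\eps$, the boundary condition and $T$ in a compact subset of $(0,\infty)$,
\begin{align*}
T\ge T_c:&\quad \chi^{-1/4}\asymp N^{-1/2}\xi^{-7/16}, &J&\asymp N^2\min\{\eps^4\xi^{7/4},\ \eps^{32/15}\};\\
T\le T_c:&\quad \chi^{-1/4}\asymp N^{-1}\xi^{1/16}, &J&\asymp N^2\min\{\eps^4N^2\xi^{-1/4},\ \eps^2\xi^{-1/8}+\eps^{32/15}\}.
\end{align*}
\item Let $d\ge3$ and fix $T$. Uniformly in $N$ and $\eps$,
\begin{align*}
&T<T_c,\text{ any boundary condition:}&\chi^{-1/4}&\asymp N^{-d/2},&J&\asymp\psi(\eps^2N^d);\\
&T>T_c,\text{ free:}&\chi^{-1/4}&\asymp N^{-d/4},&J&\asymp\eps^4N^d;\\
&T>T_c,\text{ wired:}&\chi^{-1/4}&\asymp N^{-(d-1)/2},&J&\asymp\eps^4N^d+\psi(\eps^2N^{d-1}).
\end{align*}
For $T=T_c$, $d\ge5$ and the free boundary condition, $\chi^{-1/4}\asymp N^{-(d+2)/4}$.
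\end{enumerate}
\end{thm}

We return to the plane and to the window where $x$ has order one. It is shown in \cite[Section~5]{HHX25} that $\E D$ stays away from $0$ and $1$ there. We identify the limit of $D$. Let $g_0,g_1,\dots$ be independent standard Gaussian variables and let $\Phi$ be their distribution function.

\begin{thm}\label{thm:profile}
Let $G=\Lambda_N\subset\Z^2$ with the free boundary condition. Fix $T>0$ and suppose that $\eps N^{\alpha(T)}/T\to\theta\in(0,\infty)$.
\begin{enumerate}[(i)]
\item Let $T=T_c$. Let $a_1\ge a_2\ge\cdots$ be the masses in the conformal measure ensemble of $[-1,1]^2$ (see Appendix~\ref{sec:cme}), taken independent of $(g_j)$. Then, in probability,
$$D\longrightarrow\frac12\,\E\Big|\prod_{j\ge1}e^{-\theta^2a_j/2}\cosh(\theta\sqrt{a_j}\,g_j)-1\Big|.$$
\item Let $T>T_c$, and let $\tau_y=\langle\sigma_0\sigma_y\rangle$ be the infinite-volume two-point function. Then, in probability,
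$$D\longrightarrow2\Phi(v/2)-1,\qquad v=\theta^2\Big(2\sum_{y\in\Z^2}\tau_y(1-\tau_y)\Big)^{1/2}.$$
\item Let $T<T_c$, let $m$ be the spontaneous magnetization, and put $t=2\theta\sqrt{m(1-m)}$. Then, in distribution,
$$D\longrightarrow\frac12\,\E\bigg[\Big|\frac{\cosh(2\theta mg_0+tg_1)}{e^{t^2/2}\cosh(2\theta mg_0)}-1\Big|\ \bigg|\ g_0\bigg],$$
and this limit is not almost surely constant.
\end{enumerate}
\end{thm}

\begin{rmk}
Corollary~\ref{cor:threshold} also applies at the critical point in dimensions $3$ and $4$, but we do not evaluate $\chi$ there. We do not identify the optimal constants in \eqref{eq:strong}. Some restriction on $\gamma$ is needed, since $D=0$ when all vertices are wired together.
\end{rmk}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the notation and collects the general tools. In Section~\ref{sec:ac} we bound $D$ from above by computing moments of the density. Section~\ref{sec:sing} contains the main step, the matching lower bound. In place of a coarse graining, we resample the edges that attach single vertices to the clusters, which needs no geometric input. That section ends with the proofs of Theorem~\ref{thm:main}, Corollary~\ref{cor:threshold} and Theorem~\ref{thm:planar}. Theorem~\ref{thm:profile} is proved in Section~\ref{sec:window}. The statements about the pure model, namely the lower bound in \eqref{eq:Jchi} and Theorem~\ref{thm:boxes}, are proved in Appendix~\ref{sec:pure}, which uses only Section~\ref{sec:prelim}.

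\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Notation}

Graphs are finite and simple. Constants $c,C>0$ may change at each occurrence. In Sections~\ref{sec:ac} and \ref{sec:sing} they depend only on $\Delta$. We write $\mu[F]$ for the expectation of $F$ under $\mu$, $\Vert\cdot\Vert_k$ for the norm of $L^k(\P)$, and $h_W=\sum_{v\in W}h_v$. Throughout, $\lambda=\eps/T$.

The Hellinger affinity of two probability measures on a finite set is $\Aff(\mu,\nu)=\sum_\omega\sqrt{\mu(\omega)\nu(\omega)}$. It is multiplicative over product measures, and Le Cam's inequalities state that
\begin{equation}\label{eq:lecam}
1-\Aff(\mu,\nu)\le\Vert\mu-\nu\Vert_{\mathrm{TV}}\le\sqrt{1-\Aff(\mu,\nu)^2}.
\end{equation}
Writing $\mu-\nu=(\sqrt\mu-\sqrt\nu)(\sqrt\mu+\sqrt\nu)$ and applying Cauchy--Schwarz gives, for any function $F$,
\begin{equation}\label{eq:test}
(\mu[F]-\nu[F])^2\le4\big(1-\Aff(\mu,\nu)\big)\big(\mu[F^2]+\nu[F^2]\big).
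\end{equation}

\subsection{The random field FK-Ising model}\label{sec:model}

For $\omega\in\{0,1\}^E$, a {\bf cluster} is a class of the equivalence relation $\lra$ on $V$ generated by the open edges and the classes of $\gamma$. The cluster of $v$ is $\cC_v$, and $|\cC|$ counts vertices of $V$. The measure with field is
$$\phi^h(\omega)\propto\prod_{e\in E}p^{\omega(e)}(1-p)^{1-\omega(e)}\prod_\cC2\cosh(\lambda h_\cC),$$
and $\phi$ is the case $\lambda=0$. On a box, only boundary vertices may be wired, and $\fr,\wi$ stand for the free and wired boundary conditions. Put
$$L_\cC=e^{-\lambda^2|\cC|/2}\cosh(\lambda h_\cC),\qquad L=\prod_\cC L_\cC,\qquad Z=\phi[L].$$
Since $\sum_\cC|\cC|=|V|$, the density of $\phi^h$ with respect to $\phi$ is $L/Z$. For fixed $\omega$ the factors $L_\cC$ are independent, and
\begin{equation}\label{eq:Lmoments}
\E L_\cC=1,\qquad\E L_\cC^2=\cosh(\lambda^2|\cC|)\le e^{\lambda^4|\cC|^2/2}.
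\end{equation}
We set $A=\Aff(\phi,\phi^h)=\phi[\sqrt L]/\sqrt Z$. By \eqref{eq:lecam},
\begin{equation}\label{eq:AD}
A^2/2\le1-D\le A.
\end{equation}

\subsection{The Edwards--Sokal coupling}

Sample $\omega$ from $\phi$ and give each cluster an independent fair sign. The spins $\sigma$ so obtained follow the zero-field Ising model on the graph in which each class of $\gamma$ is contracted to a point \cite{Gri06}. Let $\langle\cdot\rangle$ be its expectation, and set
$$M=\sum_{v\in V}\sigma_v,\qquad Q=\sum_\cC|\cC|^2.$$
Given $\omega$, the mean of $M^2$ is $Q$ and the mean of $\cosh(uM)$ is $\prod_\cC\cosh(u|\cC|)$. In particular $\chi=\langle M^2\rangle$. As $M$ is a nonnegative linear combination of the spins of a zero-field ferromagnet, Newman's inequality \cite{New75} gives
\begin{equation}\label{eq:newman}
\langle M^{2k}\rangle\le(2k-1)!!\,\chi^k\qquad(k\ge1).
\end{equation}

\subsection{Basic properties of the model}

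We use three standard properties of $\phi$; see \cite{Gri06}.
\begin{enumerate}[(i)]
\item {\bf Domain Markov property (DMP).} Given the states of some edges, the others follow the FK-Ising measure in which the endpoints of each revealed open edge are also wired.
\item {\bf Comparison of boundary conditions (CBC).} Coarsening $\gamma$ increases $\phi$ stochastically.
\item {\bf Finite energy.} Given all other edges, an edge is open with probability $p$ if its endpoints are otherwise connected, and with probability $r:=p/(2-p)$ if they are not.
\end{enumerate}
Write
$$S_s=\sum_\cC\psi(s|\cC|)=s\sum_{v\in V}\min\{1,s|\cC_v|\},$$
so that $J(s)=-\log\phi[e^{-S_s}]$. The function $S_s$ increases with $s$, $\omega$ and $\gamma$. For $K\ge1$ we have $\psi(Kt)\le K^2\psi(t)$. Jensen's inequality therefore yields
\begin{equation}\label{eq:Jbasic}
J(s)\le J(Ks)\le K^2J(s),\qquad J(s)\le\phi[S_s]\le s^2\chi.
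\end{equation}
The following converse is proved in Appendix~\ref{sec:smallball}.

\begin{prop}\label{prop:Jlower}
There is an absolute constant $c>0$ such that $J(s)\ge c\log(1+s^2\chi)$ for all $G$, $\gamma$, $T$ and $s>0$.
\end{prop}

\section{Absolute continuity for weak disorder}\label{sec:ac}

We prove two upper bounds on $D$. The first is sharp when $D$ is small, and the second when $D$ is close to $1$.

\subsection{Moments of the distance}

Hypercontractivity is a standard tool for the chaos expansions of this model \cite{DHX23,HHX25}. Here we apply it to the whole density, with $\omega$ fixed.

\begin{lem}\label{lem:moments}
Let $b=\lambda^2\sqrt\chi$. Then $\Vert D\Vert_k\le(k-1)b$ for all real $k\ge2$. If $b\le1$, then also $\E\,\phi[(L-1)^4]\le Cb^4$.
\end{lem}

\begin{proof}
For fixed $\omega$, $L$ is the average of $\exp(\lambda\sum_vh_v\sigma_v-\lambda^2|V|/2)$ over the signs of the clusters. Hence the Ornstein--Uhlenbeck operator with correlation $\rho$ acts on $L$ by replacing $\lambda$ with $\rho\lambda$. For $\rho=(k-1)^{-1/2}$ this operator is a contraction from $L^2(\P)$ to $L^k(\P)$ \cite{Nel73}. So \eqref{eq:Lmoments} gives
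\begin{equation}\label{eq:hyper}
\Vert L(\omega)-1\Vert_k^2\le\prod_\cC\cosh\big((k-1)\lambda^2|\cC|\big)-1.
\end{equation}
Next, $2D=\phi|L/Z-1|\le\phi|L-1|+|Z-1|\le2\phi|L-1|$. By Minkowski's inequality, \eqref{eq:hyper} and \eqref{eq:newman},
$$\Vert D\Vert_k^2\le\big\langle\cosh((k-1)\lambda^2M)\big\rangle-1\le e^{(k-1)^2b^2/2}-1.$$
This proves the first claim if $(k-1)b\le1$. Otherwise it follows from $D\le1$.

For the second claim, take $k=4$ in \eqref{eq:hyper} and apply Jensen's inequality given $\omega$:
$$\E\,\phi[(L-1)^4]\le\big\langle(\cosh(3\lambda^2M)-1)^2\big\rangle\le\E(\cosh(3bg_0)-1)^2\le Cb^4.$$
The middle step is \eqref{eq:newman}, applied to an even power series with nonnegative coefficients.
\end{proof}

\subsection{A negative moment of the affinity}

\begin{prop}\label{prop:negative}
In the setting of Theorem~\ref{thm:main}, $\E A^{-1}\le e^{CJ}$.
\end{prop}

\begin{proof}
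If $\eps>1$, then $J=J(1)=|V|$, and finite energy gives $A\ge\min_\omega\sqrt{\phi(\omega)}\ge e^{-C|V|}$.

Let $\eps\le1$. Since $1/\cosh y\le\min\{1,1-y^2/2+y^4/4\}$, we have, with $t=\lambda^2|\cC|$,
\begin{equation}\label{eq:Linverse}
\E L_\cC^{-1}\le e^{t/2}\min\{1,1-t/2+3t^2/4\}\le e^{\psi(t)}.
\end{equation}
Thus $\E L^{-1}\le e^S$, where $S=S_{\lambda^2}$. Let $\nu$ be the probability measure proportional to $e^{-S}\phi$. By Jensen's inequality,
$$\phi[\sqrt L]^{-2}=e^{2J(\lambda^2)}\,\nu[e^S\sqrt L]^{-2}\le e^{2J(\lambda^2)}\,\nu[e^{-2S}L^{-1}].$$
The last factor has expectation at most $1$. As $\E Z=1$, Cauchy--Schwarz gives $\E A^{-1}\le e^{J(\lambda^2)}$. Finally, $J(\lambda^2)\le CJ(\eps^2)$ by \eqref{eq:Jbasic}.
\end{proof}

\section{Singularity for strong disorder}\label{sec:sing}

The goal of this section is the counterpart of Proposition~\ref{prop:negative}.

\begin{prop}\label{prop:positive}
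In the setting of Theorem~\ref{thm:main}, $\E A^2\le e^{-cJ}$.
\end{prop}

As in \cite[Sections 3.2 and 6]{HHX25}, we condition on part of the configuration to create independence. What we leave unrevealed is a family of single edges, each deciding whether an otherwise isolated vertex joins a neighbouring cluster. Without field these decisions are independent. With field they are all biased by the sign of that cluster, and the bias can be detected.

\subsection{Obtaining singularity from leaves}

Fix a maximal set $U$ of unwired vertices at pairwise distance at least $3$. For each $z\in U$, choose an edge $e_z=\{z,z'\}$ uniformly among the edges at $z$, independently of everything else. Note that $z'\notin U$. Let $\bE$ be the expectation over independent $\omega\sim\phi$, $h$ and $(e_z)$. Let $\cG$ be the $\sigma$-field generated by $(e_z,h_z)_{z\in U}$.

\begin{defi}
A vertex $z\in U$ is {\bf loose} if $1\le|h_z|\le2$ and all edges at $z$ other than $e_z$ are closed. It is a {\bf leaf} if, in addition, $e_z$ is open. We write $\ell(W)$ for the number of leaves in $W\subset V$, and we put $Y=\sum_\cC\psi(s\ell(\cC))$.
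\end{defi}

\begin{lem}\label{lem:leaves}
There is $c_0=c_0(\Delta)\in(0,1]$ such that $\E A^2\le\bE e^{-c_0Y}$.
\end{lem}

The second lemma says that leaves have positive density in any union of clusters. It is a pattern theorem in the spirit of Kesten \cite{Kes63} and Madras \cite{Mad99}.

\begin{lem}\label{lem:pattern}
For $W\subset V$, let $\cC(W)=\bigcup_{v\in W}\cC_v$. There is $\delta=\delta(\Delta)\in(0,1)$ such that, for every $W$,
$$\bE\exp\big(2\delta|\cC(W)|-\ell(\cC(W))\big)\le1.$$
\end{lem}

We first deduce the proposition from these two lemmas.

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
Call a cluster \emph{bad} if $\ell(\cC)\le\delta|\cC|$, and let $S^{\mathrm b}$ be the contribution of the bad clusters to $S_s$. Fix $v_1,\dots,v_k\in V$. By Lemma~\ref{lem:pattern} with $W=\{v_1,\dots,v_k\}$, the probability that $\cC_{v_1},\dots,\cC_{v_k}$ are distinct bad clusters of sizes $n_1,\dots,n_k$ is at most $e^{-\delta(n_1+\dots+n_k)}$. Put $w(n)=e^{\delta\psi(sn)/2}-1\le s^2n^2e^{\delta n/2}$. Expanding the product over bad clusters,
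\begin{equation}\label{eq:bad}
\bE e^{\delta S^{\mathrm b}/2}=\bE\prod_{\cC\text{ bad}}\big(1+w(|\cC|)\big)\le\sum_{k\ge0}\frac1{k!}\Big(|V|\sum_{n\ge1}w(n)e^{-\delta n}\Big)^k\le e^{Cs^2|V|}.
\end{equation}
The other clusters give $Y\ge\delta^2(S_s-S^{\mathrm b})$. Let $\beta=c_0\delta^2/4$. By Cauchy--Schwarz, Jensen's inequality and \eqref{eq:bad},
\begin{equation}\label{eq:Y1}
\bE e^{-c_0Y}\le\phi[e^{-2\beta S_s}]^{1/2}\big(\bE e^{2\beta S^{\mathrm b}}\big)^{1/2}\le\exp\big(-\beta J+Cs^2|V|\big).
\end{equation}
On the other hand, $Y\ge s^2\ell(V)$ because $s\le1$. Lemma~\ref{lem:pattern} with $W=V$ and Jensen's inequality give
\begin{equation}\label{eq:Y2}
\bE e^{-c_0Y}\le\big(\bE e^{-\ell(V)}\big)^{c_0s^2}\le\exp\big(-2\delta c_0s^2|V|\big).
\end{equation}
Take the weighted geometric mean of \eqref{eq:Y1} and \eqref{eq:Y2} in which the terms $s^2|V|$ cancel. This gives $\bE e^{-c_0Y}\le e^{-cJ}$, and Lemma~\ref{lem:leaves} concludes the proof.
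\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:leaves}]
Condition on $\cG$. Let the \emph{skeleton} $\eta$ be obtained from $\omega$ by closing $e_z$ for every loose $z$. No edge has both endpoints in $U$, so $\eta$ and $\omega$ have the same loose vertices. The configurations with skeleton $\eta$ are therefore obtained by choosing the states of these edges arbitrarily.

Each loose vertex is a singleton cluster of $\eta$. Let $\cB$ be any other cluster of $\eta$, and let $z_1,\dots,z_n$, with $n=n_\cB$, be the loose vertices such that $z_i'\in\cB$. Put
$$\zeta_i=\omega(e_{z_i}),\qquad u_i=\tanh(\lambda h_{z_i}),\qquad a=\lambda h_\cB.$$
Given $\eta$, both $\phi$ and $\phi^h$ factorize over the clusters $\cB$. Under $\phi$, the vector $(\zeta_i)_{i\le n}$ has the law $P_0$ of independent Bernoulli$(r)$ variables. Under $\phi^h$, its law $P_1$ has a density with respect to $P_0$ proportional to
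\begin{equation}\label{eq:mixture}
\cosh\Big(a+\lambda\sum_i\zeta_ih_{z_i}\Big)\prod_i\cosh(\lambda h_{z_i})^{-\zeta_i}=\frac{e^a}2\prod_i(1+u_i\zeta_i)+\frac{e^{-a}}2\prod_i(1-u_i\zeta_i).
\end{equation}
Hence $P_1$ is a mixture of two product measures $P_+$ and $P_-$, whose parameters $r_i^\pm$ satisfy
\begin{equation}\label{eq:shift}
r_i^\pm-r=\pm\frac{r(1-r)u_i}{1\pm ru_i},\qquad\text{so that}\qquad cu_i^2\le\pm u_i(r_i^\pm-r)\le u_i^2.
\end{equation}
Write $A_\cB=\Aff(P_0,P_1)$. We claim that, for each fixed $\eta$,
\begin{equation}\label{eq:onecluster}
\bE[A_\cB^2\mid\cG]\le e^{-c_0\psi(sn)}.
\end{equation}
This is trivial for $n=0$. Let $q=\tanh^2\lambda\asymp s$ and $t=\sum_iu_i^2$. The vertices $z_i$ are loose, so $q\le u_i^2\le4q$ and $t\asymp sn$. There are three cases.

\emph{Case 1: $t\ge t_0$, where $t_0=t_0(\Delta)$ is large.} By \eqref{eq:lecam} for each coordinate and \eqref{eq:shift}, $\Aff(P_0,P_\pm)^2\le\prod_i(1-(r_i^\pm-r)^2)\le e^{-ct}$. Since $\sqrt{P_1}\le\sqrt{P_+}+\sqrt{P_-}$, we get $A_\cB^2\le4e^{-ct}\le e^{-ct/2}$.

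\emph{Case 2: $t<t_0$ and $n\ge2$.} We use a statistic that moves in the same direction under $P_+$ and $P_-$:
$$F=\sum_{i\ne j}u_iu_j(\zeta_i-r)(\zeta_j-r).$$
We have $P_0[F]=0$, while \eqref{eq:shift} gives $P_\pm[F]\ge c\,n(n-1)q^2\ge ct^2$. Also $|F|\le X^2+t$, where $X=\sum_iu_i(\zeta_i-r)$. Under each of $P_0,P_+,P_-$, the mean of $X$ is at most $t$ in absolute value and its centred fourth moment is at most $3t^2$. So $F^2$ has mean at most $Ct^2$ under each of them. Now \eqref{eq:test} yields $1-A_\cB\ge ct^2$.

\emph{Case 3: $n=1$.} By \eqref{eq:mixture}, the field multiplies the odds of $\zeta_1=1$ by $1+u_1\tanh a$. Hence $A_\cB^2\le1-cq\tanh^2a$ by \eqref{eq:lecam}. The set $\cB$ contains $z_1'\notin U$. Given $\cG$, the variable $h_\cB$ is thus Gaussian with variance at least $1$, and $|h_\cB|\ge1$ with probability at least $1/4$. Therefore $\bE[A_\cB^2\mid\cG]\le1-cq^2$.

This proves \eqref{eq:onecluster}. Let $\bar\phi$ and $\bar\phi^h$ be the laws of the skeleton under $\phi$ and $\phi^h$. By Cauchy--Schwarz,
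$$A^2=\Big(\sum_\eta\sqrt{\bar\phi(\eta)\bar\phi^h(\eta)}\prod_\cB A_\cB\Big)^2\le\sum_\eta\bar\phi(\eta)\prod_\cB A_\cB^2.$$
The weights $\bar\phi(\eta)$ are $\cG$-measurable. Given $\cG$, the variables $A_\cB$ of a fixed skeleton are independent, as they depend on the field in disjoint sets. So
$$\bE[A^2\mid\cG]\le\sum_\eta\bar\phi(\eta)\exp\Big(-c_0\sum_\cB\psi(sn_\cB)\Big).$$
A cluster of $\omega$ either is a loose singleton, and has no leaf, or contains exactly one $\cB$, and has at most $n_\cB$ leaves. Thus $\sum_\cB\psi(sn_\cB)\ge Y$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pattern}]
Assign each vertex to its nearest point of $U$, breaking ties by a fixed order on $U$. This partitions $V$ into \emph{cells}. The cell of $z$ contains all neighbours of $z$. It is connected, since it contains every geodesic from one of its vertices to $z$. By admissibility and the maximality of $U$, it lies within distance $\Delta+2$ of $z$. So it has at most $K=K(\Delta)$ vertices.

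First reveal all edges that join different cells. Then repeat the following step as long as possible. Choose, by a fixed rule, a vertex $y$ in an unexamined cell that is connected to $W$ through revealed open edges and wirings; we allow $y\in W$. Examine its cell, with centre $z$, by revealing $(e_z,h_z)$ and all edges inside it. When the procedure stops, every cell that meets $\cC(W)$ has been examined. Indeed, on a connection from $W$ to an unexamined cell, the first vertex lying in such a cell would be a valid choice of $y$.

Call a step \emph{successful} if $z$ is a leaf and is joined to $y$ by open edges of the cell. If $y\ne z$, fix a self-avoiding path from $y$ to $z$ in the cell. If $y=z$, let the path be a single edge at $z$. The step succeeds if the open edges of the cell are exactly those of the path, $e_z$ is the edge of the path at $z$, and $1\le|h_z|\le2$. None of these variables was revealed earlier. By finite energy, each step thus succeeds with conditional probability at least some $\rho=\rho(\Delta)>0$.

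Let $k$ be the number of steps and $k'$ the number of successes. Since $1-\rho(1-e^{-1})\le e^{-\rho/2}$, optional stopping for the corresponding supermartingale gives $\bE e^{\rho k/2-k'}\le1$. We have $k\ge|\cC(W)|/K$ and $k'\le\ell(\cC(W))$, so the lemma holds with $\delta=\rho/(4K)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bounds \eqref{eq:Jchi} are \eqref{eq:Jbasic} and Proposition~\ref{prop:Jlower}. By Propositions~\ref{prop:negative} and \ref{prop:positive} and Markov's inequality, $e^{-CJ-u}\le A\le e^{-cJ+u}$ with probability at least $1-2e^{-u}$. Together with \eqref{eq:AD} this is \eqref{eq:strong}.

Recall that $b=\lambda^2\sqrt\chi\asymp\kappa$. Lemma~\ref{lem:moments} gives $\E D\le b$. With $k=u/e$ it also gives $\P(D>ub)\le e^{-u/e}$ for $u\ge2e$. These are the upper bounds in \eqref{eq:weak}.

For the lower bound, Proposition~\ref{prop:positive} and \eqref{eq:Jchi} imply
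\begin{equation}\label{eq:hellower}
\E(1-A)\ge c\min\{1,b^2\}.
\end{equation}
As $D\ge1-A$, it remains to treat $b\le b_0$, for a small constant $b_0$ of our choice. Let $f=L/Z$. Then $2(1-A)=\phi[(\sqrt f-1)^2]\le\phi[(f-1)^2]$. On $\{Z\ge1/2\}$ we have, for any $K>0$,
$$(f-1)^2\le Kb|f-1|+16(Kb)^{-2}(L-Z)^4.$$
By Lemma~\ref{lem:moments} and Jensen's inequality, $\E(Z-1)^4\le Cb^4$. Hence both $\E\,\phi[(L-Z)^4]$ and $\P(Z<1/2)$ are at most $Cb^4$. Inserting this in \eqref{eq:hellower}, we obtain
$$cb^2\le Kb\,\E D+CK^{-2}b^2+Cb^4.$$
Choosing $K$ large and $b_0$ small gives $\E D\ge cb$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Part (i) follows from \eqref{eq:weak}. If $\kappa\to\infty$, then $s^2\chi=\min\{\kappa^2,\chi\}\to\infty$, because $\chi\ge|V|$. So $J\to\infty$ by \eqref{eq:Jchi}, and $D\to1$ by \eqref{eq:strong}. If $\kappa$ is bounded along a subsequence, then so is $J$. Along it, \eqref{eq:strong} with $u=2$ keeps $1-D$ bounded below with probability at least $1/2$.
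\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
For fixed $T$, Theorem~\ref{thm:boxes}(i) gives $\kappa\asymp x^2$ and $J\asymp\min\{x^4,x^{2/\alpha}\}$. Apply \eqref{eq:weak}, and \eqref{eq:strong} with $u=cJ/2$.
\end{proof}

\section{Behaviour in the critical window}\label{sec:window}

We now prove Theorem~\ref{thm:profile}, and we work under its assumptions throughout this section. Let $\omega^1,\omega^2,\dots$ be independent samples of $\phi$, independent of $h$, and put $L_i=L(\omega^i)$. The usual replica argument reduces the problem to the joint law of the $L_i$.

\begin{lem}\label{lem:replica}
Let $X_1,X_2,\dots$ be i.i.d.\ random elements, independent of $X_0$, and let $F$ be a measurable function with $F_i:=F(X_0,X_i)>0$ almost surely. If $(L_i)_{i\le k}$ converges in law to $(F_i)_{i\le k}$ for every $k$, then $D$ converges in law to
$$\frac12\,\E\bigg[\Big|\frac{F_1}{\E[F_1\mid X_0]}-1\Big|\ \bigg|\ X_0\bigg].$$
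\end{lem}

\begin{proof}
We have $D=R/(2Z)$ with $R=\phi|L-Z|$. By \eqref{eq:Lmoments} and \eqref{eq:newman}, $\E\,\phi[L^2]\le e^{\lambda^4\chi/2}$, which is bounded by Theorem~\ref{thm:boxes}. Put $Z_k=k^{-1}\sum_{i\le k}L_i$ and $R_k=k^{-1}\sum_{i\le k}|L_i-Z_k|$. The $L_i$ are i.i.d.\ given $h$, so $(R_k,Z_k)$ is within $Ck^{-1/2}$ of $(R,Z)$ in $L^1$, uniformly in $N$. By Fatou's lemma $\E F_1^2<\infty$, so the same approximation holds for the $F_i$ given $X_0$. Letting $N\to\infty$ and then $k\to\infty$, we see that $(R,Z)$ converges in law to $(\E[|F_1-Z_\infty|\mid X_0],Z_\infty)$, where $Z_\infty=\E[F_1\mid X_0]>0$.
\end{proof}

Two more observations will be used. First, for fixed $\omega$ and any family $\mathfrak A$ of its clusters, \eqref{eq:Lmoments} gives
\begin{equation}\label{eq:small}
\E\Big(\prod_{\cC\in\mathfrak A}L_\cC-1\Big)^2\le\exp\Big(\frac{\lambda^4}2\sum_{\cC\in\mathfrak A}|\cC|^2\Big)-1.
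\end{equation}
Second, the infinite-volume FK-Ising measure $\phi_\infty$ on $\Z^2$ is unique \cite{Gri06,DM22}. By DMP and CBC, the law of the edges near a point, given all edges far from it, is therefore uniformly close to their law under $\phi_\infty$. Chebyshev's inequality then gives a \emph{law of large numbers}: the average over $\Lambda_N$ of the translates of a local function of $(\omega^1,\dots,\omega^k)$ converges in probability to its mean under $\phi_\infty^{\otimes k}$.

\subsection{The critical-temperature case}

Let $\cC^i_1,\cC^i_2,\dots$ be the clusters of $\omega^i$ in decreasing order of size. By Lemma~\ref{lem:cme}, the sequences $(\lambda^2|\cC^i_j|)_j$ converge in finite-dimensional distributions to independent copies $(\theta^2a^i_j)_j$ of $(\theta^2a_j)_j$. By \eqref{eq:freetwo},
$$\lambda^4\,\phi^{\otimes2}\Big[\sum_{j,l}|\cC^1_j\cap\cC^2_l|^2\Big]=\lambda^4\sum_{y,z}\phi(y\lra z)^2\le CN^{-15/4}N^{7/2}\longrightarrow0.$$
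Given the replicas, the variables $\lambda h_{\cC^i_j}$ are jointly Gaussian, and we have just shown that their covariances vanish in probability. They thus converge in finite-dimensional distributions to $(\theta(a^i_j)^{1/2}g^i_j)_{i,j}$, with independent standard Gaussian $g^i_j$.

To pass to the full product, we use \eqref{eq:Scrit} with $s=1/n$:
$$\phi\Big[\sum_{|\cC|\le n}|\cC|^2\Big]\le n^2\phi[S_{1/n}]\le CN^2n^{14/15}.$$
For $n=\delta N^{15/8}$ this is $C\delta^{14/15}N^{15/4}$. Moreover $|\cC^i_l|^2\le Q(\omega^i)/l$ and $\chi\le CN^{15/4}$. Hence $\lambda^4\sum_{j>l}|\cC^i_j|^2\to0$ in probability as $N\to\infty$ and then $l\to\infty$. By \eqref{eq:small}, the clusters with $j>l$ can be discarded in this limit.

By Fatou's lemma, $\sum_ja_j^2<\infty$ almost surely. Given $(a^i_j)_j$, the partial products of
$$F_i=\prod_{j\ge1}e^{-\theta^2a^i_j/2}\cosh\big(\theta(a^i_j)^{1/2}g^i_j\big)$$
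therefore form an $L^2$-bounded martingale, so $F_i$ exists and has mean $1$. It is positive by \eqref{eq:Linverse} and Fatou's lemma. Lemma~\ref{lem:replica} applies with trivial $X_0$ and proves Theorem~\ref{thm:profile}(i). \qed

\subsection{The high-temperature case}

Here $\lambda^4|V|\to4\theta^4$. By \eqref{eq:arm} and CBC, every moment of $|\cC_y|$ is bounded uniformly in $y$ and $N$. Let $K_i$ be the matrix with entries $\1\{y\lra z\text{ in }\omega^i\}$, and let $\cC^i_y$ be the cluster of $y$ in $\omega^i$. Then $\tr(K_iK_j)=\sum_y|\cC^i_y\cap\cC^j_y|$. Truncating the cluster sizes and applying the law of large numbers, we get, in probability,
\begin{equation}\label{eq:traces}
\frac{\tr(K_i^2)}{|V|}\to\sum_y\tau_y,\qquad\frac{\tr(K_iK_j)}{|V|}\to\sum_y\tau_y^2\quad(i\ne j).
\end{equation}
The expansion $\log\cosh t=t^2/2-t^4/12+O(t^6)$ holds on the whole real line. Summing it over the clusters of $\omega^i$ gives
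$$\log L_i=\frac{\lambda^2}2\big(h^{\mathsf T}K_ih-\tr K_i\big)-\frac{\lambda^4}{12}\sum_\cC h_\cC^4+O\Big(\lambda^6\sum_\cC h_\cC^6\Big).$$
The error term has mean $O(N^{-1})$. Given $\omega^i$, the sum $\lambda^4\sum_\cC h_\cC^4$ has mean $3\lambda^4\tr(K_i^2)$ and variance $96\lambda^8\sum_\cC|\cC|^4$. It therefore converges in probability to a constant.

Now condition on the replicas and diagonalize a fixed linear combination of the quadratic terms. It becomes a weighted sum of independent centred $\chi^2_1$ variables. The largest weight tends to $0$ in probability, because the operator norm of $\lambda^2K_i$ is $\lambda^2\max_\cC|\cC|\le(\lambda^6\sum_\cC|\cC|^3)^{1/3}$. The covariance of the $i$th and $j$th quadratic terms is $\lambda^4\tr(K_iK_j)/2$. By Lyapunov's theorem and \eqref{eq:traces}, these terms converge jointly in law to $(v_0g_0+vg_i)_i$, where $v_0^2=2\theta^4\sum_y\tau_y^2$.

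Lemma~\ref{lem:replica} applies with $F_i$ a constant multiple of $e^{v_0g_0+vg_i}$. The limit of $D$ is $\frac12\E|e^{vg_1-v^2/2}-1|=2\Phi(v/2)-1$, which proves Theorem~\ref{thm:profile}(ii). \qed

\subsection{The low-temperature case}

Here $\lambda^2|V|\to4\theta^2$. Let $\cC^i_*$ be the largest cluster of $\omega^i$. It is known that $|\cC^i_*|/|V|\to m=\phi_\infty(|\cC_0|=\infty)$ in probability \cite{CM04}. Let $W^i_n$ be the set of vertices whose cluster in $\omega^i$ has at least $n$ vertices, and put $m_n=\phi_\infty(|\cC_0|\ge n)$. The law of large numbers gives
$$|W^i_n|/|V|\to m_n,\qquad|W^i_n\cap W^j_n|/|V|\to m_n^2\quad(i\ne j).$$
Since $m_n\downarrow m$ and $\cC^i_*\subset W^i_n$ with high probability, $|W^i_n\setminus\cC^i_*|/|V|\to0$ in probability as $N\to\infty$ and then $n\to\infty$. Consequently $|\cC^i_*\cap\cC^j_*|/|V|\to m^2$. Moreover, the bound
$$\sum_{\cC\ne\cC^i_*}|\cC|^2\le n|V|+|W^i_n\setminus\cC^i_*|^2$$
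shows that its left side is $o(|V|^2)$ in probability. By \eqref{eq:small}, only $\cC^i_*$ contributes to the limit of $L_i$.

Given the replicas, the Gaussian variables $\lambda h_{\cC^i_*}$ have variances tending to $4\theta^2m$ and covariances tending to $4\theta^2m^2$. So Lemma~\ref{lem:replica} applies with $F_i=e^{-2\theta^2m}\cosh(2\theta mg_0+tg_i)$, and it gives the limit in Theorem~\ref{thm:profile}(iii).

This limit equals $H(w)$, where $w=(1+e^{-4\theta mg_0})^{-1}$ and
$$H(w)=\tfrac12\,\E\big|w(e^{tg_1-t^2/2}-1)+(1-w)(e^{-tg_1-t^2/2}-1)\big|.$$
The two brackets have opposite signs when $g_1$ is large, so $H(1/2)<H(1)$. As $H$ is continuous and $w$ has full support in $[0,1]$, the limit is not constant. \qed

\appendix
\section{Some estimates for the FK-Ising model without field}\label{sec:pure}

\subsection{The lower tail of $Q$}\label{sec:smallball}

Proposition~\ref{prop:Jlower} requires that $Q$ is unlikely to be far below its mean. For the largest cluster of Bernoulli percolation, a bound of this kind is due to Hutchcroft \cite{Hut21}. We use \eqref{eq:newman} together with a stopping argument familiar from the theory of reverse H\"older inequalities for martingales \cite{DDM79}.

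\begin{proof}[Proof of Proposition~\ref{prop:Jlower}]
Reveal the edges $e_1,e_2,\dots$ one at a time. Let $\cF_k$ be generated by the first $k$ of them, and put $R_k=\phi[Q\mid\cF_k]$. By Jensen's inequality and \eqref{eq:newman}, $\phi[Q^2]\le\langle M^4\rangle\le3\chi^2$ for every graph and boundary condition. Hence, by DMP,
\begin{equation}\label{eq:RH}
\phi[Q^2\mid\cF_k]\le3R_k^2.
\end{equation}
Opening $e_k$ multiplies $Q$ by a factor in $[1,2]$. Given $\cF_{k-1}$, the two conditional laws of the later edges, for $e_k$ open and for $e_k$ closed, have densities at most $2$ with respect to each other. So the two possible values of $R_k$ differ by a factor at most $4$, and $R_k\ge R_{k-1}/4$.

Let $t_0=0$. Let $t_{j+1}$ be the first $k>t_j$ with $R_k\le R_{t_j}/2$, or $\infty$ if there is none. On $\{t_j<\infty\}$, optional stopping, Cauchy--Schwarz and \eqref{eq:RH} give
$$R_{t_j}\le\tfrac12R_{t_j}+\phi\big[Q\1_{\{t_{j+1}=\infty\}}\mid\cF_{t_j}\big]\le\tfrac12R_{t_j}+\sqrt3\,R_{t_j}\,\phi(t_{j+1}=\infty\mid\cF_{t_j})^{1/2}.$$
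Thus $\phi(t_j<\infty)\le q_j:=(11/12)^j$. If $t_i<\infty$, then $R_{t_i}\ge8^{-i}\chi$. If in addition $t_{i+1}=\infty$, then $Q>8^{-i}\chi/2$. It follows that
$$\phi(Q\le8^{-j}\chi)\le q_j\qquad(j\ge1).$$
The function $u\mapsto\psi(\sqrt u)$ is concave and vanishes at $0$, so it is subadditive and $S_s\ge\psi(s\sqrt Q)$. With $y=s\sqrt\chi$ we obtain
$$e^{-J(s)}\le q_j+(1-q_j)\exp\big(-\psi(8^{-j/2}y)\big).$$
The choice $j=1$ gives $J(s)\ge c\min\{1,y^2\}$. For $y\ge8$, the choice $j=\lfloor\log_8y\rfloor$ gives $e^{-J(s)}\le Cy^{-c}$. These two bounds imply the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:boxes}}

Let $s=\eps^2\le1$. We write $|\cdot|$ for the supremum norm, $\Lambda_n(y)=y+\Lambda_n$, and $d_y$ for the distance from $y$ to the interior boundary $\partial\Lambda_N$. Let $\pi(n)=\phi^{\wi}_{\Lambda_n}(0\lra\partial\Lambda_n)$, with $\pi(0)=1$. Let $\chi^{\fr}_n$ be the value of $\chi$ for $\Lambda_n$ with the free boundary condition.

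We begin with bounds valid in every dimension. Put $k=\lfloor|y-z|/3\rfloor$. If $y\lra z$, then open paths lead from $y$ and $z$ to the distances $\min\{k,d_y\}$ and $\min\{k,d_z\}$. By DMP and CBC,
\begin{equation}\label{eq:two}
\phi(y\lra z)\le\pi(\min\{k,d_y\})\,\pi(\min\{k,d_z\}).
\end{equation}
Bounding $\pi(\min\{k,l\})$ by $\pi(k)+\pi(l)$ and summing, we get
\begin{equation}\label{eq:chiupper}
\chi\le\Sigma^2+2\Sigma\,\Sigma_1+|V|\Sigma_2,\qquad\Sigma=\sum_{y\in\Lambda_N}\pi(d_y),\quad\Sigma_j=\sum_{z\in\Lambda_{2N}}\pi(\lfloor|z|/3\rfloor)^j.
\end{equation}
For $1\le n\le N$, the box $\Lambda_N$ contains at least $c(N/n)^d$ disjoint translates of $\Lambda_n$, and $\phi$ dominates the product of the free measures on them. Both $Q$ and $S_s$ are increasing. Applying Proposition~\ref{prop:Jlower} in each translate gives
\begin{equation}\label{eq:blocks}
\chi\ge c(N/n)^d\chi^{\fr}_n,\qquad J\ge c(N/n)^d\min\{1,s^2\chi^{\fr}_n\}.
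\end{equation}

In the plane we use the following standard estimates. Let $\xi_T=1+|T-T_c|^{-1}$. Uniformly for $T$ in a compact subset of $(0,\infty)$ and $n\ge1$,
\begin{equation}\label{eq:arm}
\pi(n)\le Cn^{-1/8}e^{-cn/\xi_T}\quad(T\ge T_c),\qquad\pi(n)\le C\min\{n,\xi_T\}^{-1/8}\quad(T\le T_c),
\end{equation}
\begin{equation}\label{eq:twolower}
\phi^{\fr}_{\Lambda_n}(y\lra z)\ge c\min\{n,\xi_T\}^{-1/4}\quad\text{for }y,z\in\Lambda_{n/2},\text{ if }T\le T_c\text{ or }n\le\xi_T.
\end{equation}
At $T_c$ these are the one-arm and two-point estimates of \cite{DHN11}. Away from $T_c$ they come from the near-critical theory of \cite[Theorems 1.3 and 1.4, Section 2]{DM22}. The characteristic length is comparable to the correlation length, which has order $\xi_T$ \cite{BD12}. Below it, crossing estimates hold uniformly in the boundary condition and the one-arm probability is comparable to its critical value. Above it, connections of the subcritical one of the primal and dual models decay exponentially on the scale $\xi_T$.

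By CBC, \eqref{eq:two} in a larger box and \eqref{eq:arm},
\begin{equation}\label{eq:freetwo}
\phi^{\fr}_{\Lambda_N}(y\lra z)\le C(1+|y-z|)^{-1/4}\qquad(T=T_c).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:boxes}(i)]
\emph{The order of $\chi$.} For $T\ge T_c$, \eqref{eq:arm} gives $\Sigma\le CN\xi^{7/8}$, $\Sigma_1\le C\xi^{15/8}$ and $\Sigma_2\le C\xi^{7/4}$. For $T\le T_c$, it gives $\Sigma,\Sigma_1\le CN^2\xi^{-1/8}$ and $\Sigma_2\le CN^2\xi^{-1/4}$. By \eqref{eq:chiupper}, $\chi\le CN^2\xi^{7/4}$ in the first case and $\chi\le CN^4\xi^{-1/4}$ in the second. The matching lower bounds follow from \eqref{eq:blocks} and \eqref{eq:twolower}, with $n=\lfloor\xi\rfloor$ and $n=N$ respectively.

\emph{Upper bounds on $J$.} The first term of each minimum comes from $J\le s^2\chi$. For the second, let $l$ be an integer with $1\le l\le\min\{N,s^{-8/15}\}$, and assume also $l\le\xi$ if $T<T_c$. For $y\in\Lambda_N$ put $j=\min\{l,\lfloor d_y/2\rfloor\}$. Either $y$ is connected to $\partial\Lambda_j(y)$, or $\cC_y\subset\Lambda_j(y)$. By \eqref{eq:two} and \eqref{eq:arm},
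$$\phi\big[\min\{1,s|\cC_y|\}\big]\le\pi(j)+s\sum_{z\in\Lambda_j(y)}\phi(y\lra z)\le C(j+1)^{-1/8}+Cs(j+1)^{7/4}\le C(j+1)^{-1/8}.$$
Summing over $y$ gives $J\le\phi[S_s]\le CsN^2l^{-1/8}$. For $T\le T_c$, the choice $l=\lfloor\min\{\xi,s^{-8/15}\}\rfloor$ yields the required bound $CN^2(s\xi^{-1/8}+s^{16/15})$. For $T\ge T_c$ we obtain
\begin{equation}\label{eq:Scrit}
\phi[S_s]\le CN^2s^{16/15}.
\end{equation}
Indeed, if $s^{-8/15}\le N$ we take $l=\lfloor s^{-8/15}\rfloor$. Otherwise $\phi[S_s]\le s^2\chi\le Cs^2N^{15/4}\le CN^2s^{16/15}$.

\emph{Lower bounds on $J$.} We use \eqref{eq:blocks} and \eqref{eq:twolower}. For $T\ge T_c$, take $n=\lfloor\min\{\xi,s^{-8/15}\}\rfloor$. Then $J\ge cN^2s^2n^{7/4}$, which is the claim. For $T\le T_c$, we have $\chi^{\fr}_n\ge c\max\{n^{15/4},n^4\xi^{-1/4}\}$ for $n\le N$. Put $n_*=\min\{s^{-8/15},s^{-1/2}\xi^{1/16}\}\ge1$. If $n_*\le N$, the choice $n=\lfloor n_*\rfloor$ gives
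$$J\ge cN^2n_*^{-2}=cN^2\max\{s^{16/15},s\xi^{-1/8}\}.$$
If $n_*>N$, the choice $n=N$ gives $J\ge cs^2N^4\xi^{-1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boxes}(ii)]
Let $T<T_c$. With probability tending to $1$, a free box contains a cluster of density bounded below \cite{Pis96,Bod05}. Hence $\chi^{\fr}_n\ge cn^{2d}$, and $\chi\asymp N^{2d}$. Taking $n=\lfloor\min\{N,s^{-1/d}\}\rfloor$ in \eqref{eq:blocks} gives $J\ge c\psi(sN^d)$. Conversely, $S_s\le\psi(s|V|)$ for every configuration.

Let $T>T_c$. Then $\pi(n)\le e^{-cn}$ \cite{DRT19}. By CBC, any free measure satisfies $\phi^{\fr}(y\lra z)\le\pi(|y-z|)$. Thus $\chi\asymp N^d$ in the free case, and $s^2|V|\le J\le s^2\chi$ gives the order of $J$.

In the wired case, let $\cC_\partial$ be the boundary cluster. Then $|\cC_\partial|\ge cN^{d-1}$ and $\phi|\cC_\partial|\le\Sigma\le CN^{d-1}$. With \eqref{eq:chiupper} this gives $\chi\asymp N^{2d-2}$. Given $\cC_\partial$, the rest of the configuration has a free law, so $\phi[Q-|\cC_\partial|^2]\le CN^d$. Therefore
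$$\max\{s^2|V|,\psi(csN^{d-1})\}\le J\le\phi[S_s]\le Cs^2N^d+\min\{s^2\chi,s\Sigma\},$$
and both sides have the stated order.

Finally, let $T=T_c$ and $d\ge5$. The infinite-volume two-point function has order $|y-z|^{2-d}$ \cite{DP25}. Under this condition, \cite{CJN21} shows that $\chi^{\fr}_N\asymp N^{d+2}$.
\end{proof}

\subsection{Cluster masses at criticality}\label{sec:cme}

Let $d=2$, $T=T_c$ and $\gamma=\fr$. To each cluster attach the measure $\mu_\cC=N^{-15/8}\sum_{y\in\cC}\delta_{y/N}$ on $[-1,1]^2$. We use the theorem of Camia, Conijn and Kiss \cite{CCK19}, in the form stated in \cite[Section 1.2]{CJN20}: the set $\{\mu_\cC\}$ converges in law, for the Hausdorff distance induced by the Prokhorov metric. The limit is the {\bf conformal measure ensemble}. Let $a_1\ge a_2\ge\cdots$ be the total masses of its distinct nonzero elements. The Hausdorff distance does not see multiplicities, so the next lemma needs a short argument.

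\begin{lem}\label{lem:cme}
The cluster sizes, listed in decreasing order and divided by $N^{15/8}$, converge to $(a_j)_{j\ge1}$ in finite-dimensional distributions.
\end{lem}

\begin{proof}
Fix $\delta\in(0,1)$ and call a cluster \emph{large} if $|\cC|\ge\delta N^{15/8}$. The expected number of large clusters is at most $\chi/(\delta^2N^{15/4})\le C\delta^{-2}$. So the limit has finitely many elements of mass greater than $\delta$. Consider a coupling in which the convergence is almost sure. It suffices to show that, with probability tending to $1$, each of these elements is approximated by only one cluster. This follows from
\begin{equation}\label{eq:nomerge}
\lim_{\rho\to0}\limsup_{N\to\infty}\phi(\mathcal E_\rho)=0,
\end{equation}
where $\mathcal E_\rho$ is the event that two distinct large clusters have measures at Prokhorov distance less than $\rho$.

By \eqref{eq:freetwo} and Markov's inequality, $\phi(\cC_y\text{ is large})\le C_\delta N^{-1/8}$. Conditioning on $\cC_y$ and using CBC, we see that $y$ and $z$ lie in distinct large clusters with probability at most $C_\delta N^{-1/4}$. Let $\eta$ be the reciprocal of a large integer and put
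$$X=\sum_{\cC\ne\cC'\text{ large}}\mu_\cC\otimes\mu_{\cC'}\big(\{(y,z):|y-z|\le3\eta\}\big).$$
Then $\phi[X]\le C_\delta\eta^2$ for large $N$.

Partition $[-1,1]^2$ into $4\eta^{-2}$ squares of side $\eta$. Let $K$ be the largest number of squares met by a single rescaled cluster. By the crossing estimates of \cite{DHN11}, a given square is connected to distance $\sqrt\eta$ with probability at most $C\eta^{2\beta}$, for some $\beta\in(0,1/2)$. A cluster of diameter at most $4\sqrt\eta$ meets at most $C\eta^{-1}$ squares. Hence $\phi[K]\le C\eta^{2\beta-2}$ for large $N$.

Take $\rho=\delta\eta^2/8$, so that $\rho\le\delta/(2K)$. If $\cC,\cC'$ realize $\mathcal E_\rho$, then $\mu_{\cC'}$ gives mass at least $\mu_\cC(B)-\rho$ to the $\rho$-neighbourhood of each square $B$. By Cauchy--Schwarz,
$$X\ge\sum_B\mu_\cC(B)\big(\mu_\cC(B)-\rho\big)\ge\frac{\delta^2}{2K}.$$
Therefore $\phi(\mathcal E_\rho)\le\phi(K>\eta^{\beta-2})+\phi(X\ge\delta^2\eta^{2-\beta}/2)\le C_\delta\eta^\beta$, which proves \eqref{eq:nomerge}.
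\end{proof}

\end{document}
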